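# Multifractality and localization of the outlier eigenvector in directed random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse participation ratio (IPR) of the outlier eigenvector of a randomly weighted directed graph has been predicted to diverge below a critical mean degree, and this divergence has been read as localization. We determine the eigenvector rigorously on both sides of that point, for Poisson indegrees and any outdegree distribution with finite moments. One exponent $\kappa$, fixed by the weights and the mean degree, separates three phases. For $\kappa>4$ the predicted IPR is correct. For $2<\kappa<4$ the eigenvector is multifractal and not localized: on $n$ nodes its IPR is $n^{4/\kappa-1}$ times a stable random variable. Localization on finitely many nodes occurs for $\kappa<2$, with Poisson–Dirichlet statistics that do not depend on outdegree fluctuations. The last two statements follow from a limit theorem for the joint law of the largest components.

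***Introduction.*** Interactions in neural networks, ecosystems and the web have both a direction and a strength. If their mean strength is large enough, the interaction matrix has an isolated eigenvalue, whose eigenvector describes a collective mode of the system. A basic question is how many nodes take part in this mode.

Metz and Neri [1] studied this question with the cavity method [2]. They obtained a formula for the IPR that is finite above a mean degree $c_{\rm isol}$. They classified the eigenvector as localized between $c_{\rm isol}$ and the point $c_{\rm gap}$ where, in their theory, the outlier appears. Their calculation is made on an infinite tree, so it does not say how fast the IPR diverges or how many nodes carry the eigenvector.

The rigorous results on outlier eigenvectors at bounded mean degree [3,4] require the outlier to exceed every weight in modulus. This excludes Gaussian weights, and it excludes the whole range where the IPR diverges. Recent work treats the spectral edge of unweighted graphs [5], delocalization at logarithmic degree [6], and localization on hubs when links are reciprocated [7]. In undirected networks, cavity calculations relate multifractality to power-law tails [8,9]. The largest entries of the stationary distribution of a directed random graph are understood when heavy-tailed indegrees drive them [10].

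In this Letter we find the limit law of the outlier eigenvector of a finite graph, from its typical components up to its largest ones. This proves the formula of Ref. [1] where it is finite and gives the size and distribution of the IPR where it diverges. It also shows that the localization transition is at $c_{\rm gap}$, and not at $c_{\rm isol}$. The proofs are in the Supplemental Material.

***Model set-up.*** Each of $n$ nodes has an independent outdegree $K$ with mean $c$. Each edge has an independent, uniformly random head and an independent real weight $J$. The entry $A_{ij}$ is the total weight of the edges from $i$ to $j$. This is the multigraph counterpart of the ensemble of Ref. [1] with Poisson indegrees. We assume that $K$ and $J$ have finite moments of all orders, that the law of $J$ has no atoms, and that $\langle J\rangle\neq0$.

Put $\lambda_{\rm isol}=c\langle J\rangle$ and $a=J/\lambda_{\rm isol}$. Let $\nu$ be $c$ times the law of $a$, so that $\int a\,d\nu=1$. Define

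$$\phi(q)=\int|a|^q d\nu,\qquad c_q=\left(\frac{\langle|J|^q\rangle}{|\langle J\rangle|^q}\right)^{1/(q-1)}.\tag{1}$$

For $q>1$, we have $\phi(q)<1$ exactly when $c>c_q$. The thresholds of Ref. [1] are $c_{\rm gap}=c_2$ and $c_{\rm isol}=c_4$. Throughout we assume

$$c>c_*=\inf_{1<p\le2}c_p ,\tag{2}$$

which holds in particular when $c>c_{\rm gap}$. The exponent that governs the eigenvector is

$$\kappa=\sup\{q>1:\phi(q)<1\}.\tag{3}$$

It is finite exactly when $|J|>|\lambda_{\rm isol}|$ has positive probability. In that case $\phi(\kappa)=1$ and, by convexity, $\phi'(\kappa)>0$.

***Distribution of the eigenvector components.*** Consider a Galton–Watson tree with offspring $K$ and edge weights $a$. Let $w(v)$ be the product of the weights from the root to $v$. The martingale $W^{(k)}=\sum_{|v|=k}w(v)$ has a limit $W$, whose law solves the cavity equation, Eq. (7) of Ref. [1].

**Theorem 1.** *Let $\lambda_n$ be an eigenvalue of $A$ closest to $\lambda_{\rm isol}$. Then $\lambda_n\to\lambda_{\rm isol}$ in probability. With probability tending to one, $\lambda_n$ is real and simple and has a right eigenvector $R$ with $\sum_iR_i=n$. The empirical distribution of the $R_i$ converges in probability to the law of $W$, and*

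$$\frac1n\sum_i|R_i|^q\to\langle|W|^q\rangle<\infty\qquad(0<q<\kappa).\tag{4}$$

For finite $\kappa$ we have $\mathbb P(|W|>y)\sim C_Wy^{-\kappa}$ with $C_W>0$. Moment thresholds and tails of this kind are classical for cascades and polymers on trees [11–14]. What has to be shown is that the eigenvector follows this tail up to its largest component. The paths that produce that component can be much longer than the radius within which the graph is a tree.

***The largest components.*** Large components come in clusters, described by the following random tree.

1. Take a directed half-line $o_0\to o_1\to\cdots$ with independent weights $\tilde a_1,\tilde a_2,\dots$ of law $|a|^\kappa\nu(da)$. Put $\Theta_{o_j}=1/|\tilde a_1\cdots\tilde a_j|$.
2. Attach an independent in-tree to each $o_j$. In it, every node receives a Poisson($c$) number of edges from new nodes, with weights distributed as $a$.
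3. For an in-tree edge $v\to u$ of weight $a$, put $\Theta_v=|a|\Theta_u$.

The walk $\log|\tilde a_1\cdots\tilde a_j|$ has drift $\phi'(\kappa)>0$. Hence $\|\Theta\|_p<\infty$ almost surely whenever $\phi(p)<1$, and we may set $\theta=\Theta/\|\Theta\|_\kappa$.

**Theorem 2.** *Let $\kappa<\infty$. Let $P_1<P_2<\cdots$ be a unit-rate Poisson process, and let $\theta^{(1)},\theta^{(2)},\dots$ be independent copies of $\theta$. Then*

$$\left\{\frac{|R_i|}{(C_Wn)^{1/\kappa}}\right\}_{i\le n}\Longrightarrow\left\{P_k^{-1/\kappa}\,\theta^{(k)}_v\right\}_{k,v}.\tag{5}$$

*Here both families are arranged in decreasing order, and the convergence is in distribution in $\ell^q$ for every $q>\kappa$.*

Limits of this form are known for heavy-tailed time series [15,16]. Equation (5) gives a Fréchet law for the largest component,

$$\mathbb P\Big(\max_i|R_i|\le y\,(C_Wn)^{1/\kappa}\Big)\to\exp\big(-\langle\|\theta\|_\infty^\kappa\rangle\,y^{-\kappa}\big).\tag{6}$$

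For $q>\kappa$, it also shows that $(C_Wn)^{-q/\kappa}\sum_i|R_i|^q$ converges in law to $\mathcal S_q=\sum_kP_k^{-q/\kappa}\|\theta^{(k)}\|_q^q$. This is a positive stable variable:

$$\langle e^{-t\mathcal S_q}\rangle=\exp\big(-\Gamma(1-\kappa/q)\,\langle\|\theta\|_q^\kappa\rangle\,t^{\kappa/q}\big).\tag{7}$$

***Inverse participation ratio.*** Let $\psi=R/\|R\|_2$ and $\mathcal I_n=n\sum_i\psi_i^4$. The two theorems give, in distribution,

$$\begin{aligned}
\mathcal I_n&\to\langle W^4\rangle/\langle W^2\rangle^2 &&(\kappa>4),\\
n^{1-4/\kappa}\,\mathcal I_n&\to C_W^{4/\kappa}\,\mathcal S_4/\langle W^2\rangle^2&&(2<\kappa<4),\\
n^{-1}\mathcal I_n&\to\mathcal S_4/\mathcal S_2^{\,2}&&(\kappa<2).
\end{aligned}\tag{8}$$

The first limit is the ratio evaluated in Eq. (10) of Ref. [1]. In the other two cases the IPR is not self-averaging.

All multifractal exponents follow as well. For every $q>0$ we have $\sum_i|\psi_i|^{2q}=n^{-\tau_q+o(1)}$ in probability, with

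$$\tau_q=q\max(1,2/\kappa)-\max(1,2q/\kappa).\tag{9}$$

The borderline moment, of order $\kappa$, is covered by Hölder's inequality.

***The localization phase transition.*** For $\kappa>2$, Eq. (4) with some $q\in(2,\kappa)$ shows that any $o(n)$ nodes carry a vanishing share of $\|\psi\|_2^2$. The eigenvector is therefore extended for all $c>c_{\rm gap}$, even where its IPR diverges.

For $\kappa<2$, Theorem 2 holds in $\ell^2$. A bounded number of nodes then carries all but an arbitrarily small share of the norm. The limiting shares of the clusters follow the Poisson–Dirichlet law of index $\kappa/2$, whose squared masses have expected sum $1-\kappa/2$ [19]. Marking each cluster with its shape gives

$$\lim_{n\to\infty}\frac{\langle\mathcal I_n\rangle}{n}=\Big(1-\frac\kappa2\Big)\frac{\langle\|\theta\|_2^{\kappa-4}\|\theta\|_4^4\rangle}{\langle\|\theta\|_2^{\kappa}\rangle}.\tag{10}$$

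The constant $C_W$ cancels from $\psi$, and $\kappa$ and $\theta$ depend on the outdegrees only through $c$. So the whole limit law of the ordered $|\psi_i|$ in this phase is independent of outdegree fluctuations.

| | $\kappa>4$ | $2<\kappa<4$ | $\kappa<2$ |
|---|---|---|---|
| Mean degree, given (2) | $c>c_{\rm isol}$ | $c_{\rm gap}<c<c_{\rm isol}$ | $c_*<c<c_{\rm gap}$ |
| Order of $\mathcal I_n$ | $1$ | $n^{4/\kappa-1}$ | $n$ |
| Eigenvector | extended | extended, multifractal | localized |

The localized phase is present whenever $\phi'(2)>0$ at $c=c_{\rm gap}$. This holds for all positive weights, and for Gaussian weights with a small ratio of standard deviation to mean. For exponential weights, $\kappa$ solves $\Gamma(\kappa+1)=c^{\kappa-1}$, and

$$c_*=e^{1-\gamma_{\rm E}}\approx1.53,\qquad c_{\rm gap}=2,\qquad c_{\rm isol}=24^{1/3}\approx2.88,$$

where $\gamma_{\rm E}$ is Euler's constant. At $c=\sqrt6$, for instance, the IPR grows as $n^{1/3}$.

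***Conclusions.*** The divergence of the IPR and localization are separate transitions, with a multifractal phase between them. Both are produced by rare paths along which the product of the weights is large.

We have not treated the eigenvectors at the boundary of the continuous spectrum, which Ref. [1] also studies. Non-Poisson indegrees, degrees with diverging moments, the range $c\le c_*$, and the corrections to Eq. (9) at $\kappa=2$ and $\kappa=4$ are also outside our results.

---

# Supplemental Material

## S1. INTRODUCTION

Section S2 treats the tree, and Sec. S3 bounds the minors of the matrix. Sections S4 and S5 prove Theorems 1 and 2.

Let $B=A/\lambda_{\rm isol}$. Fix $p\in(1,2]$ with $\phi(p)<1$, so that $p<\kappa$, and fix $\rho>1$ with $\rho^p\phi(p)<1$. We write "whp" for "with probability tending to one", and $C$ for constants independent of $n$.

Paths are self-avoiding, while walks need not be. The weight $w(\gamma)$ of a walk is the product of the $a$'s along it, and the trivial path has weight one. Three facts are used repeatedly.

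- Polynomially many degrees and weights are all at most $n^{o(1)}$, except with probability smaller than any power of $1/n$.
- The mean number of paths from a given node with weights in $da_1\cdots da_k$ is at most $\nu(da_1)\cdots\nu(da_k)$. Prescribing the last node costs a factor $1/n$.
- Independent centered variables satisfy the von Bahr–Esseen inequality $\mathbb E|\sum X_j|^p\le2\sum\mathbb E|X_j|^p$ [20].

## S2. THE WEIGHTED TREE

Let $\xi_v$ be the sum of the weights leaving $v$, minus one. Then $W^{(k+1)}-W^{(k)}=\sum_{|v|=k}w(v)\xi_v$, and its $p$th absolute moment is at most $C\phi(p)^k$. So $W$ exists in $L^p$. We write $W_v$ for the limit in the subtree of $v$.

Let $Z$ be the supremum of $|w(\gamma)|$ over paths from the root, and let $Z_i$ be the same quantity for node $i$ of the graph. For $b\ge1$, call a path *crossing* if $|w|>b$ at its end and at no earlier step. For finite $q\in[p,\kappa]$ the measure $|a|^q\nu$ has mass at most one. The mean number of crossing paths is therefore at most $b^{-q}$, and

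$$\mathbb P(Z>b)\le b^{-q},\qquad\mathbb P(Z_i>b)\le b^{-q}.\tag{S1}$$

For $\kappa<\infty$ we use the standard spine decomposition [21]. Under $\tilde{\mathbb P}$, draw the weights $\tilde a_j$, put $w_j=\tilde a_1\cdots\tilde a_j$, and let $\tau$ be the first $j$ with $|w_j|>b$. The *spine* $s_0\to\cdots\to s_\tau$ carries these weights. Each $s_j$ with $j<\tau$ has a size-biased outdegree, and its other edges have ordinary weights.

These side edges and the last spine edge are the *boundary edges*. Each boundary edge $e$ leads to an ordinary subtree with limit $W_e$. If $w_e$ is the weight from the root through $e$, then $W=\sum_ew_eW_e$. With $N$ the number of crossing paths,

$$\mathbb E\big[\Psi\,\mathbf 1_{N\ge1}\big]=\tilde{\mathbb E}\big[|w_\tau|^{-\kappa}N^{-1}\Psi\big]\tag{S2}$$

for every nonnegative function $\Psi$ of the tree.

We have $\tilde{\mathbb E}|w_j|^{p-\kappa}=\phi(p)^j$. By the Markov property, the time that $\log|w_j|$ spends in a unit interval thus has a uniformly bounded second moment. It follows that

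$$\sum_{j<\tau}|w_j/b|^\kappa\quad\text{and}\quad\Upsilon=\sum_e|w_e/w_\tau|^\kappa\quad\text{are bounded in }L^2(\tilde{\mathbb P}),\tag{S3}$$

uniformly in $b$.

**Lemma 1.** *(a) For every integer $m\ge1$, $\mathbb P(|W-1|>y,\ Z\le b)\le C_m(b/y)^{2m}$.*

*(b) $\mathbb E|W|^q<\infty$ for $0<q<\kappa$.*

*(c) If $\kappa<\infty$, then $\mathbb P(|W|>y)\sim C_Wy^{-\kappa}$ with $0<C_W<\infty$.*

*Proof.* (a) For $|u|\le1$, define centered variables by $T_0=0$ and

$$T_{k+1}(u)=u\,\xi_{\rm root}+\sum_jT^{(j)}_k(ua_j)\,\mathbf 1_{|ua_j|\le1},$$

where $j$ runs over the children of the root. We claim that $|\mathbb ET_k(u)^m|\le C_m|u|^p$ for $m\ge2$, uniformly in $k$.

Expand the $m$th power, conditionally on the edges of the root. Terms in which some child occurs exactly once vanish. Terms drawn entirely from one child contribute at most $\phi(p)|u|^p\sup_{u'}|\mathbb ET_k(u')^m|/|u'|^p$. Every other term is either $(u\xi)^m$ or contains a child moment of order between $2$ and $m-1$. By induction on $m$, these terms total at most $C|u|^p$. Since $\phi(p)<1$, the claim follows. On $\{Z\le b\}$ we have $W^{(k)}-1=bT_k(1/b)$, which gives (a).

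(b) Combine (a) and (S1) with $b=y^{1-\epsilon}$ and $m$ large.

(c) We use the implicit renewal theorem on trees [14, Theorem 3.1]. It assumes that $\log|a|$ is nonarithmetic, that $\phi(\kappa)=1$ and $0<\phi'(\kappa)<\infty$, that $c<\infty$, and that $|W|$ has all moments below $\kappa$. It states that $y^\kappa\mathbb P(|W|>y)$ has a finite limit if

$$\int_0^\infty\Big|\mathbb P(|W|>t)-\mathbb E\sum_j\mathbf 1_{x_j>t}\Big|\,\kappa t^{\kappa-1}dt<\infty,\qquad x_j=|a_jW_j|.$$

With $x_*=\max_jx_j$, this integral is at most

$$\mathbb E\big||W|^\kappa-x_*^\kappa\big|+\mathbb E\Big[\sum_jx_j^\kappa-x_*^\kappa\Big]\le C\,\mathbb E\Big[K^\kappa\sum_{j\ne k}x_j^{\kappa-1}x_k\Big],$$

which is finite by (b).

It remains to show that $C_W>0$. By (S3),

$$\tilde{\mathbb E}N\le1+\tilde{\mathbb E}\sum_{\rm side}|w_e/b|^\kappa\le C,\qquad\tilde{\mathbb P}(|w_\tau|>yb)\le Cy^{-\kappa}.$$

So (S2) gives $\mathbb P(Z>b)\ge b^{-\kappa}/C$. On $\{Z>b\}$, let $v$ be the first node in breadth-first order with $|w(v)|>b$. Then $W$ equals $w(v)W_v$ plus a term independent of $W_v$. Since $W$ is not constant, $\sup_t\mathbb P(|W-t|\le\epsilon)\le1-\epsilon$ for some $\epsilon>0$. Hence $\mathbb P(|W|>\epsilon b)\ge\epsilon\,\mathbb P(Z>b)$. ∎

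## S3. MINORS OF THE ADJACENCY MATRIX

Add an index $\circ$ to $[n]=\{1,\dots,n\}$ and define

$$\mathbf M(z)=\begin{pmatrix}I-zB&-\mathbf 1\\ \mathbf 1^{T}/n&0\end{pmatrix},\quad M=\det\mathbf M,\quad F=\det(I-zB),\quad U={\rm adj}(I-zB)\mathbf 1 .$$

Up to sign, $F$ and each $U_v$ are minors of $\mathbf M$. Moreover,

$$U=F\mathbf 1+zBU,\qquad M=\frac1n\sum_vU_v.\tag{S4}$$

A superscript $S\subset[n]$ means that the rows and columns in $S$ are deleted from $\mathbf M$. We write $[f]=\sup_{|z|\le\rho}|f(z)|$.

### A. Moments of all minors

**Lemma 2.** *Let $f$ be the minor of $\mathbf M$ with the rows $\mathcal R$ and the columns $\mathcal C$ deleted. Let $r=|(\mathcal R\setminus\mathcal C)\cap[n]|$. Then*

$$\mathbb E[f]^p\le C^{r+1}r!\,n^{-r}.$$

*For $|S|\le\sqrt n$, we also have $\mathbb E[F^S-(1-z)M^S]^p\le Cn^{1-p}$.*

*Proof.* By Cauchy's formula, it suffices to treat a fixed $z$ on a slightly larger circle, on which $|z|^p\phi(p)<1$.

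*Counting.* Expand $f=\sum_\mu c_\mu\prod_{(i,j)\in\mu}zB_{ij}$, and put $\Phi(t)=\sum_\mu|c_\mu|(t/n)^{|\mu|}$ for $t<1$. A term of the determinant consists of disjoint cycles and of paths from $\mathcal C\setminus\mathcal R$ to $\mathcal R\setminus\mathcal C$. In $\Phi$, a step inside $[n]$ has weight $t/n$, a step into $\circ$ has weight $1$, and a step out of $\circ$ has weight $1/n$.

Now drop the disjointness and sum. Paths between given ends total at most $1/(n(1-t)^2)$ if they end in $[n]$, and at most $1/(1-t)$ if they end at $\circ$. Families of cycles total at most $(1-t)^{-2}$. There are at most $(r+1)!$ ways to pair the ends. Hence

$$\Phi(t)\le C_t^{r+1}r!\,n^{-r}.$$

We also have $|c_\mu|\le1$. Indeed, a monomial has at most one completion by unit diagonal entries and border entries, unless the completion contains a cycle $\circ\to j\to\circ$. In that case there are at most $n$ completions, each of modulus $1/n$.

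*First and second moments.* Replace each edge weight $za$ by $g(a)$, for a complex function $g$. Call the resulting matrix $B_g$ and the resulting minor $f_g$. Put $m=\int g\,d\nu$ and $t_k=\int|g|^kd\nu$. Independence of the rows gives $\mathbb E|f_g|\le\Phi(t_1)$.

For the second moment, let $X=B_g-m\mathbf 1\mathbf 1^T/n$. Its rows are independent and centered, with covariance

$$\mathbf V=\frac{t_2}{n}I+\frac{\beta}{n^2}\mathbf 1\mathbf 1^T,\qquad\beta=\Big(\frac{\mathbb EK(K-1)}{c^2}-1\Big)|m|^2,\qquad|\beta|\le Ct_2 .$$

Only one eigenvalue of $\mathbf V$ can differ from $t_2/n$. So its $k$th exterior power has norm at most $C(t_2/n)^k$.

A minor built from $X$ in place of $zB$ is a linear combination of determinants $\det X_{T,T'}$. Different row sets $T$ give orthogonal terms, while for $|T|=k$,

$$\mathbb E\big[\det X_{T,T'}\,\overline{\det X_{T,T''}}\big]=k!\det\mathbf V_{T',T''}.$$

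The second moment of such a minor is therefore at most

$$C\sum_\mu|c_\mu|^2(t_2/n)^{|\mu|}\le C\,\Phi(t_2).\tag{S5}$$

If $f_g$ retains the border row or the border column, then row or column operations turn $B_g$ into $X$ without changing $f_g$. Otherwise $f_g$ equals the corresponding $X$-minor, minus $m$ times that minor with the border restored. Both have the same $r$. In all cases $\mathbb E|f_g|^2\le C^{r+1}r!\,n^{-r}$ when $t_2<1$ is fixed.

*Interpolation.* For $0\le{\rm Re}\,\zeta\le1$, take

$$g_\zeta(a)=\frac{za}{|za|}\,|za|^{p(1-\zeta/2)}.$$

Then $t_1=|z|^p\phi(p)$ on ${\rm Re}\,\zeta=0$, and $t_2=|z|^p\phi(p)$ on ${\rm Re}\,\zeta=1$. At $\zeta_0=2-2/p$ we recover $g=za$. For fixed $n$, the family $f_{g_\zeta}$ is analytic and bounded in $L^2$. The three-lines theorem for $L^p$ norms [22] bounds its $L^p$ norm at $\zeta_0$ by $A_0^{1-\zeta_0}A_1^{\zeta_0}$, where $A_0$ and $A_1$ are the $L^1$ and $L^2$ bounds on the two lines. This proves the first claim.

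For the second claim, interpolate $F_g^S-(1-m)M_g^S$. Its $L^1$ norm is bounded on ${\rm Re}\,\zeta=0$. It equals $F^S-M^S$ evaluated at $X$. In this difference, a family of cycles with $k$ edges has a coefficient of modulus $(|S|+k)/n$. Every other monomial has a coefficient of modulus at most $1/n$. The left side of (S5) is then $O(1/n)$, and interpolation gives the $L^p$ norm $O(n^{-\zeta_0/2})=O(n^{1/p-1})$. ∎

### B. Prescribing some rows

Condition on all edges with tails in a set $S$, and let $B_S$ be the $S\times S$ block of $B$. Let $\Lambda$ be the sum of $\rho^{|\gamma|}|w(\gamma)|$ over all paths that start in $S$ and use only these edges, including trivial paths. Let $\Lambda_0\ge1$ be the analogous sum over families of disjoint cycles in $S$.

**Lemma 3.** *Let $f$ be $F$, $M$, or $U_v$ with $v\notin S$. If $\Lambda\le n^{1/p}/C$, then conditionally*

$$\big\|[f-\det(I-zB_S)f^S]\big\|_{L^p}\le C\Lambda_0\Lambda\,n^{-1/p}.$$

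*At $z=1$ the same holds with $\rho$ replaced by $1$ in $\Lambda$ and $\Lambda_0$. If $|S|\le n/C$, then for every $v$,*

$$\|[U_v]\|_{L^p}\le C\prod_{s\in S}\Big(2+\rho\sum_{e\text{ leaving }s}|a_e|\Big).$$

*Proof.* Expand the determinant linearly in the rows of $S$. Each row chooses its unit diagonal entry, one of its edges, or the step to $\circ$. In a nonzero term, the choices lie in distinct columns.

For the first claim, the chosen steps form disjoint cycles and some number $r$ of disjoint paths. They multiply a minor that does not involve the rows in $S$. The deleted rows in $[n]$ whose columns remain are exactly the first nodes of the $r$ paths. So Lemma 2 applies with this $r$.

The terms with $r=0$ sum to $\det(I-zB_S)f^S$. The others have total $L^p$ norm at most

$$\Lambda_0\sum_{r\ge1}\frac{\Lambda^r}{r!}\big(C^{r+1}r!\,n^{-r}\big)^{1/p}\le C\Lambda_0\Lambda n^{-1/p}.$$

For the last claim, bound the norm of every minor in the expansion by $C$. ∎

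Now take $z=1$. Suppose that the edges inside $S$ form a tree directed away from its root. Call the other edges with tails in $S$ *exits*, and suppose that their heads are independent and uniform outside $S$. For $s\in S$, let $w(s,e)$ be the weight of the path from $s$ through the exit $e$, or zero if there is no such path. Put $V_s=\sum_ew(s,e)$.

**Lemma 4.** *If $|S|\le\sqrt n$ and $\Lambda\le n^{1/p}/C$, then conditionally on the weighted tree,*

$$\|U_s-MV_s\|_{L^p}\le C\Big(\sum_e|w(s,e)|^p\Big)^{1/p}+C\Lambda\big(\Lambda n^{-1/p}+n^{1/p-1}\big).$$

*Proof.* Iterating (S4) writes $U_s$ as $\sum_ew(s,e)U_{{\rm head}(e)}$ plus a term of modulus at most $\Lambda|F|$. By Lemma 3, we may replace $F$, $M$ and $U_{{\rm head}(e)}$ by $F^S$, $M^S$ and $U^S_{{\rm head}(e)}$ at a cost $C\Lambda^2n^{-1/p}$. Lemma 2 gives $\|F^S\|_{L^p}\le Cn^{1/p-1}$.

Given the rows outside $S$, the variables $U^S_{{\rm head}(e)}$ are independent, with mean $M^Sn/(n-|S|)$. The von Bahr–Esseen inequality and Lemma 2 bound their fluctuation by the first term of the claim. The correction to the mean is at most $C\Lambda|S|/n\le C\Lambda^2/n$ in $L^p$. ∎

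## S4. THE OUTLIER AND THE TYPICAL COMPONENTS

### A. The eigenvalue

We identify the limit of the characteristic polynomial as in Refs. [17,18]. The $k$th coefficient of $F$ is a signed sum over families of disjoint cycles of total length $k$. By the usual method of moments, cycles of bounded length are whp disjoint. The weights of the cycles of length $k$ converge to Poisson processes of intensity $\nu^{\otimes k}/k$, independent for different $k$.

By Lemma 2, $M$ is tight as an analytic function on $|z|<\rho$, and it has the same limiting Taylor coefficients as $F/(1-z)$. So $M$ converges in law to

$$D(z)=\exp\Big(-\sum_kz^k\Big[\sum_{|\omega|=k}w(\omega)-\frac1k\Big]\Big)\prod_\omega\big(1-z^{|\omega|}w(\omega)\big)e^{z^{|\omega|}w(\omega)},$$

where $\omega$ runs over the limiting cycles. The series converges on the disc because the bracket has $p$th absolute moment at most $C\phi(p)^k$. The product converges because $\mathbb E\sum_\omega|\rho^{|\omega|}w(\omega)|^p<\infty$. The weights have no atoms, so $D(1)\ne0$ almost surely. Thus $1/M(1)$ is tight.

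Lemma 2 gives $[F-(1-z)M]=O_{\mathbb P}(n^{1/p-1})$. By Rouché's theorem, with probability arbitrarily close to one, $F$ has exactly one zero $z_n$ in a small fixed disc around $1$. This zero is real and simple, and $z_n-1=O_{\mathbb P}(n^{1/p-1})$. By (S4),

$$\lambda_n=\lambda_{\rm isol}/z_n,\qquad R=U(z_n)/M(z_n).$$

### B. Large components require heavy paths

**Lemma 5.** *For every $\delta>0$, whp $|U_i(z)|\le n^{2\delta}Z_i$ for all $i$ and all $|z|\le1+1/\log n$.*

*Proof.* We may take $\delta<1$. Let $\mathcal H=\{v:[U_v]>n^\delta\}$ and $m=\lceil4/\delta\rceil$. By Lemma 2, whp $[F]\le n^\delta$ and $\sum_v[U_v]^p\le n^{1+\delta/2}$.

*Step 1. For fixed $d\ge1$, whp every node has fewer than $m$ nodes of $\mathcal H$ at out-distance exactly $d$.*

Fix $i$, and let $S$ be the set of nodes at distance less than $d$ from $i$. Except with probability $n^{-2+o(1)}$, the exploration of the rows in $S$ meets only degrees and weights of size $n^{o(1)}$, and repeats at most one head. Then $\Lambda$ and $\Lambda_0$ are at most $n^{o(1)}$.

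Put $U'_v=\det(I-zB_S)U_v^S$. Lemma 3 gives $\mathbb E[U_v-U_v']^p\le n^{-1+o(1)}$ for $v\notin S$, conditionally on the rows in $S$. So, except with probability $n^{-1-\delta/2+o(1)}$,

$$[U_v-U'_v]\le n^\delta/2\ \text{ for all $v$ at distance $d$},\qquad\sum_{v\notin S}[U_v-U'_v]^p\le n^{1+\delta/2}.$$

These bounds hold whp for all $i$ at once. They imply that $\mathcal H'=\{v\notin S:[U'_v]>n^\delta/2\}$ contains the nodes of $\mathcal H$ at distance $d$, and that $|\mathcal H'|\le Cn^{1-\delta/2}$.

The set $\mathcal H'$ does not depend on where the edges leaving $S$ land, and their heads are independent and uniform outside $S$. The probability that $\mathcal H'$ is this small and receives $m$ of these edges is at most $n^{-m\delta/2+o(1)}\le n^{-2+o(1)}$. A union bound over $i$ completes the step.

*Step 2. Few walks stay in $\mathcal H$.*

Choose $\vartheta\in(\phi(p)^{1/p},1)$, and choose $L=O(\log n)$ with $\vartheta^L\le n^{-5}$. An exploration with at most one repeated head contains at most two walks of a given length from its root to a given node. By Step 1, each node therefore starts at most $2(md+1)$ walks of length $d$ that end in $\mathcal H$.

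The number of walks from $i$ of length at most $L$ that stay in $\mathcal H$ is thus at most $n^{o(1)}(2md+2)^{L/d}$. Since $m$ does not depend on $d$, we can fix $d$ so that this is at most $n^{\delta/2}$.

*Step 3. The weights of these walks.*

By Markov's inequality with $p$th moments, whp every path has $|w(\gamma)|\le n^2\vartheta^{|\gamma|}$, and every cycle longer than $\log\log n$ has $|w(\omega)|\le\vartheta^{|\omega|}$.

Shorter cycles whp avoid $\mathcal H$. Indeed, by the last bound in Lemma 3, the mean number of nodes of $\mathcal H$ on them is at most $n^{-p\delta}\sum_{k\le\log\log n}C^k$, which tends to zero. Erasing loops now shows that any walk from $i$ inside $\mathcal H$ has

$$|w(\gamma)|\le\min\big(Z_i,\ n^2\vartheta^{|\gamma|}\big).$$

*Step 4.* For $i\notin\mathcal H$ the lemma is immediate, because $Z_i\ge1$. For $i\in\mathcal H$, iterate (S4) until the walk leaves $\mathcal H$ or has made $L$ steps. Since $|z|^L=O(1)$, the walks that leave $\mathcal H$ and the terms containing $F$ contribute at most $n^{3\delta/2+o(1)}Z_i$. The remaining walks contribute at most $Cn^{\delta/2}n^2\vartheta^L\max_v[U_v]=o(1)$. ∎

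From now on, $U$, $M$ and $F$ are evaluated at $z=1$ unless an argument is shown, and $Q=U/M$. Apply Cauchy's estimate to Lemma 5, and use the bound on $z_n-1$. This gives a fixed $\eta>0$ such that, for every $\delta>0$, whp

$$|Q_i|\le n^\delta Z_i,\qquad|R_i-Q_i|\le n^{-\eta}Z_i\qquad\text{for all }i.\tag{S6}$$

By (S1), $\sum_iZ_i^q$ is $O_{\mathbb P}(n)$ for $q<\kappa$ and $O_{\mathbb P}(n^{q/\kappa})$ for $q>\kappa$. It therefore suffices to prove both theorems for $Q$.

### C. Proof of Theorem 1

Explore $\ell=\lfloor\epsilon\log n\rfloor$ generations of rows from $i$, with $\epsilon$ small. For some $\eta>0$, with probability $1-O(n^{-\eta})$ they form a tree with

$$\Lambda\le n^{C\epsilon},\qquad\sum_e|w(i,e)|^p\le\phi(p)^{\ell/2}.$$

Let $Y_i=V_i$ on this event and $Y_i=0$ otherwise. For $q\ge1$ we have $\mathbb E|Y_i|^q\le\mathbb E|W^{(\ell)}|^q\le\mathbb E|W|^q$.

By Lemma 4, after decreasing $\eta$, whp $|Q_i-Y_i|\le n^{-\eta}$ outside a set of at most $n^{1-\eta}$ nodes. Take $1\le q<q'<\kappa$. By Hölder's inequality and (S6), the exceptional nodes contribute

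$$n^{1+q\delta-\eta(1-q/q')}\,O_{\mathbb P}(1)$$

to $\sum_i|Q_i-Y_i|^q$. This is $o(n)$ when $\delta$ is small. Hence $n^{-1}\sum_i|Q_i-Y_i|^q\to0$ in probability.

By Lemma 1(b), $W^{(k)}\to W$ in $L^q$. So $Y_i$ is approximated in $L^q$ by the corresponding sum at a large fixed depth $k$. The law of large numbers for neighborhoods of fixed depth gives the convergence of the empirical distribution and Eq. (4). ∎

## S5. THE LARGEST COMPONENTS

Let $\kappa<\infty$, and put

$$x=n^{1/\kappa},\qquad b=xn^{-\delta},\qquad\ell=\lfloor\epsilon\log n\rfloor.$$

We first choose $\epsilon$ small, and then choose $\delta$ much smaller. The constant in $n^{C\epsilon}$ does not depend on $\epsilon$. Exponents $\eta>0$ may depend on $\epsilon$, but not on $\delta$.

An event of probability $O(n^{-\eta})$ is called *negligible*. Since $n|w_\tau|^{-\kappa}\le n^{\kappa\delta}$, negligible events contribute $o(1)$ to all the weighted expectations below.

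Set $Q=0$ when $|M|<n^{-\delta}$, which whp changes nothing. Let $N_i$ count the crossing paths from $i$. By (S6),

$$\text{whp }N_i\ge1\text{ for every $i$ with }|Q_i|\ge xn^{-\delta/2}.\tag{S7}$$

### A. Planting a crossing path

Sample a tree under $\tilde{\mathbb P}$, and cut the subtree of each boundary edge after $\ell$ generations. This leaves a finite tree with node set $S$, whose last edges are the exits. Outside a negligible event:

1. $\tau\le C\log n$, $\min_j|w_j|\ge n^{-\epsilon^2}$, and all degrees and weights in the finite tree are at most $n^{o(1)}$.
2. The finite tree has at most $n^{C\epsilon}$ edges, and the paths inside the cut subtrees have total absolute weight at most $n^{C\epsilon}$.
3. $\sum_{\rm exits}|w(s_0,e)|^p\le b^p\phi(p)^{\ell/2}$.

The bounds on $\tau$ and $\min_j|w_j|$ follow from $\tilde{\mathbb E}|w_j|^{p-\kappa}=\phi(p)^j$. Items 2 and 3 follow from Markov's inequality. Together they give $\Lambda\le xn^{C\epsilon}$.

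Take an independent copy $\mathcal G$ of the graph. Give $S$ uniformly random distinct labels, and replace the corresponding rows of $\mathcal G$ by those of the finite tree. Choose the heads of the exits uniformly outside $S$. Call the result $\mathcal G^*$, and mark its quantities with a star. We claim that, uniformly over functions $|\Psi|\le1$,

$$\mathbb E\sum_i\Psi(\mathcal G,i)\mathbf 1_{N_i\ge1}=n\,\tilde{\mathbb E}\big[|w_\tau|^{-\kappa}N^{-1}\Psi(\mathcal G^*,s_0)\big]+o(1).\tag{S8}$$

To see this, write $\mathbf 1_{N_i\ge1}$ as a sum of $1/N_i$ over crossing paths. Prescribing a path size-biases the rows of its tails and leaves the other rows unchanged. As in (S2), we get an exact formula with the spine planted, with an extra factor $\prod_{j\le\tau}(1-j/n)$, and with the graph count $N_{s_0}$ in place of $N$. The extra factor is $1-O(n^{-1}\log^2n)$. Exploring $\ell$ further generations produces the planted tree unless a label repeats, which is negligible.

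The two counts agree unless some crossing path continues beyond an exit. In the tree, the mean sum of $|w|^p$ over continuations is at most $1/(1-\phi(p))$. In $\mathcal G^*$, a continuation may return to $S$. Each return, together with the stretch in $S$ that follows it, costs a factor at most $C\Lambda^p/n=o(1)$. So the mean sum is bounded there too. By item 3, the probability of such a crossing path is at most $C\phi(p)^{\ell/2}$. This proves (S8).

Next we apply Lemma 4. Put $\eta_0=\min(1/p-1/\kappa,\ 1-1/p,\ 1/\kappa)$. The second term in that lemma is at most $xn^{-\eta_0+C\epsilon}$. For a spine node, the first term is at most $Cn^{\epsilon^2}b\,\phi(p)^{\ell/(2p)}$. By the von Bahr–Esseen inequality, this also bounds $\|W_s-V_s\|_{L^p}$. For small $\epsilon$ we obtain, conditionally on the finite tree,

$$\begin{aligned}\|U^*_s-M^*W_s\|_{L^p}&\le xn^{-\eta}&&\text{on the spine},\\ \|U^*_s\|_{L^p}&\le xn^{-\eta_0+C\epsilon}&&\text{elsewhere in }S.\end{aligned}\tag{S9}$$

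Thus, outside a negligible event, $|Q^*_{s_0}-W|\le xn^{-\eta}$ whenever $|M^*|\ge n^{-\delta}$, with a smaller $\eta$. Equations (S8) and (S2) and Lemma 1(c) now give, uniformly in $y\ge n^{-\delta/2}$,

$$\mathbb E\,\#\{i:|Q_i|>yx,\ N_i\ge1\}\le n\,\mathbb P(|W|>yx/2)+o(1)\le Cy^{-\kappa}+o(1).\tag{S10}$$

### B. The tree conditioned on a large value

Fix $y_0>0$ and a bounded Lipschitz function $h\ge0$ that vanishes on $[0,y_0]$. Define the measure

$$\mu_n=n|w_\tau|^{-\kappa}N^{-1}\mathbf 1_{|W|>y_0x}\,\tilde{\mathbb P}.$$

By (S2) and Lemma 1(a,c), its mass tends to $C_Wy_0^{-\kappa}$. We need three properties of $\mu_n$.

(i) For fixed $j$, $(W_{s_j}-W/w_j)/x\to0$ in measure.

(ii) For fixed $k$, the law of $(|W|/x,\tilde a_1,\dots,\tilde a_k)$ tends to the product of $C_W\kappa y^{-\kappa-1}dy$ on $y>y_0$ and $k$ copies of $|a|^\kappa\nu(da)$.

(iii) $x^{-1}\sum_{k<j\le\tau}|W_{s_j}|\to0$ in measure, as $n\to\infty$ and then $k\to\infty$.

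Outside a negligible event, the side subtrees at the first $k$ spine nodes contribute at most $n^\epsilon$ to $W$, and no crossing path enters them. This proves (i).

It also lets us apply (S2) to the subtree of $s_k$, at level $b/|w_k|$. For continuous $f$ with compact support in $(\mathbb R\setminus\{0\})^k$, writing $u=|a_1\cdots a_k|$, we get

$$\int f\,h(|W|/x)\,d\mu_n=n\int\nu^{\otimes k}(da)\,f(a)\,\mathbb E\big[h(u|W|/x);\,Z>b/u\big]+o(1).$$

By Lemma 1(a,c), the right side tends to $\int fu^\kappa d\nu^{\otimes k}\int hC_W\kappa y^{-\kappa-1}dy$. The total masses also agree in the limit, so (ii) follows.

For (iii), let $\Xi=\sum_e|w_eW_e|$, summed over boundary edges. Then $|W|\le\Xi$ and $|W_{s_j}|\le\Xi/|w_j|$. There are $n^{o(1)}$ boundary edges, and each has $|w_e|\le bn^{o(1)}$. If $\Xi>yx$, then either one term exceeds $yx/2$, or two terms exceed $yxn^{-o(1)}$. The $W_e$ are independent, so for $y\ge y_0$, conditionally on the weights $w_e$ and $w_j$,

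$$\tilde{\mathbb P}(\Xi>yx)\le Cy^{-\kappa}n^{-1}\sum_e|w_e|^\kappa .$$

By (S3) and the Cauchy–Schwarz inequality, every event $\mathcal A$ determined by the spine weights satisfies

$$\mu_n(\mathcal A\cap\{\Xi>yx\})\le Cy^{-\kappa}\,\tilde{\mathbb E}[\mathbf 1_{\mathcal A}\Upsilon]+o(1)\le Cy^{-\kappa}\,\tilde{\mathbb P}(\mathcal A)^{1/2}+o(1).$$

Taking $\mathcal A$ to be the whole space shows that $\Xi/x$ is tight. Taking $y=y_0$ shows that $\sum_{k<j\le\tau}|w_j|^{-1}$ is small under $\mu_n$ for large $k$, since it is small under $\tilde{\mathbb P}$. This proves (iii).

### C. The effect of planting on the eigenvector

We work under $\mu_n$, which leaves $\mathcal G$ and the labels independent of the tree. By Lemma 3, both $M$ and $M^*$ differ from $M^S$ by $o(1)$ in measure. Hence $1/M^*$ is tight.

Equation (S4) says that $\mathbf M(1)$ maps $(Q,F/M)$ to $(0,1)$, and the same holds with stars. Subtracting the two equations gives

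$$Q^*-Q=\sum_{s\in S}\chi_s\,g_s,\qquad\chi_s=\big((B^*-B)Q^*\big)_s=Q^*_s-\frac{F^*}{M^*}-(BQ^*)_s.\tag{S11}$$

Here $g_s$ is column $s$ of $\mathbf M(1)^{-1}$, restricted to $[n]$. The entries of $Mg_s$ are cofactors, so Lemma 2 gives $\mathbb E\|Mg_s\|_p^p\le C$.

The old rows of $\mathcal G$ in $S$ are independent of $\mathcal G^*$. By Lemmas 2–4, $F^*$ and $(BU^*)_s$ are therefore bounded in $L^p$, conditionally on the finite tree. So (S9) also holds with $M^*\chi_s$ in place of $U_s^*$.

There are $O(\log n)$ spine nodes and at most $n^{C\epsilon}$ other nodes in $S$. Using (i) and (iii), we conclude that

$$\frac1x\Big\|Q^*-Q-W\sum_{j\le k}\frac{g_{s_j}}{w_j}\Big\|_\infty\to0\tag{S12}$$

in measure, as $n\to\infty$ and then $k\to\infty$.

We next identify $g_s$. Let $G(z)$ be column $s$ of ${\rm adj}\,\mathbf M(z)$ restricted to $[n]$, and let $G_\circ(z)$ be its last entry. Then $G(1)=Mg_s$ and

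$$(I-zB)G(z)=M(z)e_s+G_\circ(z)\mathbf 1,\qquad[G_\circ]=O_{\mathbb P}(n^{-1/p}),$$

where the bound comes from Lemma 2. For fixed $j$ we have $\|B^j\mathbf 1\|_\infty\le n^{o(1)}$. So, for fixed $m$, the Taylor coefficients satisfy

$$G_m=\sum_{j\le m}M_{m-j}B^je_s+o_{\mathbb P}(1)\quad\text{in the sup norm.}$$

By Lemma 2, $\|G_m\|_\infty$ and $|M_m|$ are $O_{\mathbb P}(\rho^{-m})$, uniformly in $m$. The vector $B^je_s$ converges to generation $j$ of a Poisson in-tree, whose $\ell^p$ norm has $p$th moment $\phi(p)^j$. Summing over $m\le2k$ therefore gives

$$\Big\|g_s-\sum_{j\le k}B^je_s\Big\|_\infty\to0\tag{S13}$$

in probability, as $n\to\infty$ and then $k\to\infty$.

The empirical distribution of the in-neighborhoods of fixed depth in $\mathcal G$ converges in probability to the law of the Poisson in-tree. The nodes $s_0,\dots,s_k$ are uniformly random. Their in-neighborhoods are thus asymptotically disjoint, independent Poisson trees, and they are asymptotically independent of

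$$H_n=\sum_ih(|Q_i|/x).$$

By (S7) and (S10), for each $y>0$ the number of nodes with $|Q_i|>yx$ is tight. Whp these nodes avoid the in-neighborhoods. Equations (S12) and (S13), together with (ii), now show that $H_n^*$ is asymptotically distributed as

$$H_n+H(y),\qquad H(y)=\sum_vh(y\Theta_v).\tag{S14}$$

Here $y=|W|/x$, and $H_n$, $y$ and $\Theta$ are independent.

### D. Proof of Theorem 2

Let $L_n(t)=\mathbb Ee^{-tH_n}$ for $t>0$. The function $ue^{-tu}$ is bounded on $u\ge0$. By (S7), we may therefore insert $\mathbf 1_{N_i\ge1}$ into

$$-L_n'(t)=\mathbb E\sum_ih(|Q_i|/x)\,e^{-tH_n}$$

at a cost $o(1)$. Equations (S8), (S9) and (S14) then give

$$-L_n'(t)=L_n(t)\,C_W\int\kappa y^{-\kappa-1}h(y)\,\mathbb Ee^{-tH(y)}dy+o(1).$$

The error is bounded for $t$ away from zero. Since $H_n$ is tight, $L_n(t)\to1$ as $t\to0$, uniformly in $n$. Integrating in $t$ gives

$$-\log L_n(1)\to C_W\int\kappa y^{-\kappa-1}\,\mathbb E\Big[\frac{h(y)}{H(y)}\big(1-e^{-H(y)}\big)\Big]dy.\tag{S15}$$

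To recognize this limit, consider the tree rooted at $o_0$ with values $y\Theta_v$, where $y$ has intensity $\kappa y^{-\kappa-1}dy$. Move the root to an in-neighbor, across an edge of weight $a$. The new root has the value $y'=|a|y$, and

$$\kappa y^{-\kappa-1}dy\;\nu(da)=\kappa y'^{-\kappa-1}dy'\;|a|^\kappa\nu(da).$$

By the Mecke formula for Poisson processes, the remaining in-trees keep their law. So this move is the reverse of moving the root one step along the half-line. Iterating along paths gives the mass-transport identity [23]: the mass sent by the root and the mass it receives have the same integral.

Let $u$ send to $v$ the mass

$$\big(1-e^{-H}\big)\,\frac{h(y\Theta_u)}{H}\,\frac{\Theta_v^\kappa}{\|\Theta\|_\kappa^\kappa},$$

taken to be zero when $H=0$. The identity replaces $h(y)/H(y)$ in (S15) by $\|\Theta\|_\kappa^{-\kappa}$. After the substitution $y\mapsto y/\|\Theta\|_\kappa$, the limit becomes

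$$C_W\int\kappa y^{-\kappa-1}\,\mathbb E\Big[1-\exp\Big(-\sum_vh(y\theta_v)\Big)\Big]dy .$$

This is the Laplace exponent of the point process $\{(C_W/P_k)^{1/\kappa}\theta^{(k)}_v\}$. Hence the points $|Q_i|/x$ converge to that process on $(0,\infty]$.

It remains to control the small entries in $\ell^q$ for $q>\kappa$. By (S7) and (S10), the entries between $xn^{-\delta/2}$ and $yx$ contribute $O_{\mathbb P}(y^{q-\kappa})$ to $\sum_i|Q_i/x|^q$, uniformly for $y\le1$. By Theorem 1, for any $q'<\kappa$ the smaller entries contribute at most

$$x^{-q}\big(xn^{-\delta/2}\big)^{q-q'}\sum_i|Q_i|^{q'}=O_{\mathbb P}\big(n^{1-q'/\kappa-\delta(q-q')/2}\big).$$

This tends to zero when $q'$ is close enough to $\kappa$. The ordered sequences therefore converge in distribution in $\ell^q$, and (S6) transfers the result from $Q$ to $R$. ∎
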